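\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bB}{\overline{B}}
\newcommand{\rmet}{r_{\mathcal D}}
\newcommand{\rexp}{r_{\mathrm{exp}}}
\newcommand{\rbow}{r_{\mathrm{Bow}}}
\newcommand{\Xrec}{X_{\mathrm{rec}}}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{condition}{Condition}
\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\newtheorem{coralph}[thma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\begin{document}

\title[Recurrence and equilibrium states for non-compact systems]{Recurrence and equilibrium states for non-compact systems with expansivity and specification}
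\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a non-compact flow with expansivity and specification has an equilibrium state. Every Bowen potential of finite pressure has an invariant Radon Gibbs measure and at most one equilibrium state. The equilibrium state exists exactly when the potential is positive recurrent and its negative part is integrable for the Gibbs probability. This removes strong positive recurrence, finite entropy and the upper bound on the potential from a theorem of Climenhaga, Thompson and Wang, and it needs only a weaker form of specification. We also prove a Hopf--Tsuji--Sullivan dichotomy. Under the original form of specification, the equilibrium state is Bernoulli.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

\subsection{Overview}

Bowen \cite{Bo74} showed that on a compact space, expansivity and specification force every sufficiently regular potential to have exactly one equilibrium state. Climenhaga, Thompson and Wang \cite{CTW} recently adapted these hypotheses to flows on locally compact spaces. Their main result \cite[Theorem E]{CTW} gives a unique equilibrium state under three further assumptions: the potential is strong positive recurrent (SPR), it is bounded above, and the flow has finite entropy.

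For countable-state Markov shifts and for geodesic flows in pinched negative curvature, uniqueness needs no recurrence assumption, and existence is governed by positive recurrence, which is weaker than SPR. The proofs use transfer operators or the boundary at infinity. We show that the same picture follows from Bowen's hypotheses alone. Our main result, Theorem \ref{thm:ES}, can be summarized as follows.
\begin{quote}
\emph{Under expansivity, specification and the Bowen property, a potential $\ph$ of finite pressure has at most one equilibrium state. It has one if and only if it is positive recurrent and $\ph^-$ is integrable for its Gibbs probability.}
\end{quote}
Theorem \ref{thm:Gibbs} also covers the null recurrent and transient cases, where the Gibbs measure is infinite. Theorem \ref{thm:mix} gives mixing and the Bernoulli property. We assume no local product structure, shadowing property or closing lemma.

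\subsubsection*{Relationship to previous work}
The literature is discussed in \S\ref{sec:lit}. Three steps take the place of the arguments in \cite{CTW} that depend on SPR.

\smallskip
\textsc{Changing scales.}
For flows, the usual proof that a Bowen ball is covered by boundedly many smaller ones has a gap; see \cite[\S2.6]{CTW}. We show in Proposition \ref{prop:scale} that the conclusion holds once specification is also assumed. This is our only use of expansivity.

\smallskip
\textsc{Gibbs measures without tightness.}
We average over orbit segments of all lengths, with slowly varying weights on the times before and after the point being sampled. The limit is a Radon Gibbs measure, whether or not its total mass is finite.

\smallskip
\textsc{A Katok estimate without inducing.}
Proposition \ref{prop:Katok} bounds partition sums from below on sets that are large for an equilibrium state. It uses blocks of one fixed length and only an upper counting bound. In particular, an equilibrium state forces positive recurrence.

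\subsection{Expansivity, specification and the Bowen property}

Conditions \ref{c:basic}, \ref{c:exp} and \ref{c:Bow} are taken from \cite{CTW}. For $A\subset X$ and $t\ge0$, put $A_t=A\cap f_{-t}A$. We regard $\CC_A=\{(x,t):t\ge 0,\ x\in A_t\}$ as the set of orbit segments with both ends in $A$.

\begin{condition}\label{c:basic}
$(f_t)$ is a continuous flow on a non-empty locally compact separable metrizable space $X$, and $\ph\colon X\to\RR$ is continuous. The metrics $(d_t)_{t\ge0}$ are compatible with the topology, closed balls of $d:=d_0$ are compact, and
\begin{equation}\label{eq:coh}
d_{s+t}(x,y)\ge\max\{d_s(x,y),\,d_t(f_sx,f_sy)\}.
\end{equation}
For each compact $A$ there is $\rmet(A)>0$ such that equality holds in \eqref{eq:coh} whenever $x,f_sx,f_{s+t}x\in A$ and the right side is at most $\rmet(A)$.
\end{condition}

Write $B_t(x,\zeta)=\{y:d_t(x,y)<\zeta\}$ and $\Phi(x,t)=\int_0^t\ph(f_sx)\,ds$.

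\begin{condition}[Expansivity]\label{c:exp}
For each compact $A$ there are $\rexp(A)\in(0,\rmet(A)]$ and $\alpha>0$ with the following property. Suppose that $s_k,t_k\to\infty$, that $x,f_{-s_k}x,f_{t_k}x\in A$, and that $d_{s_k}(f_{-s_k}x,f_{-s_k}y)$ and $d_{t_k}(x,y)$ are at most $\rexp(A)$ for all $k$. Then $y\in f_{[-\alpha,\alpha]}x$.
\end{condition}

A point $y$ \emph{$\rho$-shadows} the segments $(x_1,t_1),\dots,(x_k,t_k)$ with \emph{gaps} $\tau_1,\dots,\tau_{k-1}$ if $d_{t_j}(f_{s_j}y,x_j)<\rho$ for all $j$, where $s_j=\sum_{i<j}(t_i+\tau_i)$.

\begin{condition}[Specification]\label{c:spec}
For each compact $A$ and $\rho>0$ there is a finite set $\TT\subset(0,\infty)$ such that every finite sequence in $\CC_A$ is $\rho$-shadowed by some point with all gaps in $\TT$.
\end{condition}

We say that specification is \emph{exact} if $\TT$ can always be taken to have one element. In \cite{CTW} all sufficiently large gaps can be prescribed, so the specification property used there is exact.

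\begin{condition}[Bowen property]\label{c:Bow}
For each compact $A$ there are $\rbow(A)>0$ and $Q(A)$ such that $|\Phi(x,t)-\Phi(y,t)|\le Q(A)$ for all $(x,t)\in\CC_A$ and $y\in B_t(x,\rbow(A))$.
\end{condition}

\begin{remark}\label{rmk:weak}
Condition \ref{c:spec} includes weak specification, where the gaps are only known to lie in some interval $[0,\tau(A,\rho)]$, provided that $\sup_{(x,t)\in\CC_A}d_t(x,f_sx)\to0$ as $s\to0$ for each compact $A$. To see this, prolong each segment by time $1$ and shadow at scale $\min\{1,\rho/2\}$. The original segments then have gaps in some interval $[1,\tau+1]$. Fix a small $\eta>0$, and move the starting times one after another, each by at most $\eta$, so that every gap becomes a multiple of $\eta$. This adds at most $\rho/2$ to the error.
\end{remark}

\subsection{Pressure, recurrence and Gibbs measures}

A set is \emph{$(t,\zeta)$-separated} if its distinct points are at $d_t$-distance greater than $\zeta$. Put
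\[
w_t(E)=\sum_{x\in E}e^{\Phi(x,t)},\qquad
\Lambda(t,\zeta,Y)=\sup\{w_t(E):E\subset Y\text{ is $(t,\zeta)$-separated}\}.
\]
The \emph{Gurevich--Sarig pressure} is
\[
P=\sup_{A\text{ compact}}\ \sup_{\zeta>0}\ \limsup_{t\to\infty}\frac1t\log\Lambda(t,\zeta,A_t).
\]
The entropy $h_{GS}$ is the pressure of the zero potential.

\begin{condition}\label{c:P}
$P<\infty$.
\end{condition}

Let $Z_t(A,\zeta)=e^{-tP}\Lambda(t,\zeta,A_t)$. Following Sarig's terminology \cite{Sa99,Sa01}, we call $\ph$
\begin{itemize}
\item \emph{recurrent} if $\sum_{n\in\NN}Z_n(A,\zeta)=\infty$ for some compact $A$ and $\zeta>0$, and \emph{transient} otherwise;
\item \emph{positive recurrent} if $\limsup_N\frac1N\sum_{n\le N}Z_n(A,\zeta)>0$ for some compact $A$ and $\zeta>0$.
\end{itemize}
By Lemma \ref{lem:compare}, both properties can be tested on one set at one scale.

An invariant Radon measure $m$ satisfies the \emph{upper Gibbs bound} if for each compact $A$ there are $\zeta,C>0$ such that
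\[
m(B_t(x,\zeta))\le Ce^{\Phi(x,t)-tP}\quad\text{for all }(x,t)\in\CC_A.
\]
It is a \emph{Gibbs measure} if, in addition, for each compact $A$ and \emph{every} $\zeta>0$ there is $c>0$ such that
\[
m(B_t(x,\zeta))\ge ce^{\Phi(x,t)-tP}\quad\text{for all }(x,t)\in\CC_A.
\]
Gibbs measures have full support. Let $\Xrec$ be the set of points whose forward orbit does not tend to infinity. We call $m$ \emph{conservative} if $m(X\setminus\Xrec)=0$ and \emph{dissipative} if $m(\Xrec)=0$.

\begin{thma}[Gibbs measures]\label{thm:Gibbs}
Assume Conditions \ref{c:basic}--\ref{c:P}.
\begin{enumerate}
\item There is a Gibbs measure.
\item If $\ph$ is transient, then every Gibbs measure is dissipative.
\item If $\ph$ is recurrent, then there is a conservative Gibbs measure. It is ergodic and unique up to a constant factor. It is finite if and only if $\ph$ is positive recurrent.
\end{enumerate}
\end{thma}

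Conservativity is needed for uniqueness. Indeed, a Gibbs measure remains Gibbs after we add the time measure on an orbit that tends to infinity in both directions. When $\ph$ is positive recurrent, we write $\mu_\ph$ for the unique Gibbs probability.

\subsection{Equilibrium states}

Let $\ph^-=\max\{-\ph,0\}$. An \emph{equilibrium state} maximizes $h_\nu+\int\ph\,d\nu$ among the invariant probabilities $\nu$ with $\int\ph^-d\nu<\infty$, where $h_\nu$ is the entropy of $f_1$. The other measures admitted in \cite{CTW} give the value $-\infty$, so the two definitions agree.

\begin{thma}[Existence and uniqueness]\label{thm:ES}
Assume Conditions \ref{c:basic}--\ref{c:P}. Then the supremum of $h_\nu+\int\ph\,d\nu$ is $P$, and the following hold.
\begin{enumerate}
\item There is at most one equilibrium state.
\item There is one if and only if $\ph$ is positive recurrent and $\int\ph^-d\mu_\ph<\infty$. In that case it is $\mu_\ph$.
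\item If $h_{GS}<\infty$ and $\sup\ph<\infty$, then there is an equilibrium state if and only if $\ph$ is positive recurrent.
\end{enumerate}
\end{thma}

Under SPR, \cite[Theorem B]{CTW} bounds $Z_t(A,\zeta)$ away from $0$, so $\ph$ is positive recurrent. Thus Theorem \ref{thm:ES} contains \cite[Theorem E]{CTW}. The integrability condition cannot be omitted from (2); see Remark \ref{rmk:int}.

\begin{thma}[Mixing and the Bernoulli property]\label{thm:mix}
Assume Conditions \ref{c:basic}--\ref{c:P}.
\begin{enumerate}
\item Suppose that specification is exact. If $m$ is a conservative Gibbs measure and $U,V$ have finite measure, then
\[
\lim_{t\to\infty}m(U\cap f_{-t}V)=\frac{m(U)m(V)}{m(X)},
\]
where the right side is $0$ if $m$ is infinite. For compact $A$ with non-empty interior and small $\zeta$, we have $\liminf_tZ_t(A,\zeta)>0$ if $\ph$ is positive recurrent, and $Z_t(A,\zeta)\to0$ otherwise.
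\item If $\ph$ is positive recurrent and $\mu_\ph$ is weakly mixing, then $(f_t,\mu_\ph)$ is Bernoulli for every $t\neq0$. In particular, this holds for every positive recurrent $\ph$ when specification is exact.
\end{enumerate}
\end{thma}

When specification is not exact, $\mu_\ph$ can have a rotation factor, as in a suspension with constant roof. We do not describe that case further.

\subsection{Application to geodesic flows}

Let $\widetilde M$ be a Hadamard manifold of negative, possibly unpinched, curvature, or a proper geodesically complete $\mathrm{CAT}(-1)$ space. Let $\Gamma$ be a non-elementary torsion-free discrete group of isometries, and let $X$ be the non-wandering set of the geodesic flow over $\widetilde M/\Gamma$. If this flow is topologically mixing, then \cite[\S9]{CTW} verifies Conditions \ref{c:basic}--\ref{c:spec}, with exact specification, for a family of metrics $(d^{\mathrm H}_t)$ defined on the universal cover. Quoting that verification, we obtain the following.

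\begin{coralph}
For such a topologically mixing flow, Theorems \ref{thm:Gibbs}--\ref{thm:mix} apply to every continuous potential that has finite pressure and the Bowen property for $(d_t^{\mathrm H})$.
\end{coralph}

Without topological mixing, weak specification is sketched in \cite[\S9.3]{CTW}. By Remark \ref{rmk:weak}, that property is enough for Theorems \ref{thm:Gibbs} and \ref{thm:ES}.

\subsection{Previous results in the literature}\label{sec:lit}

\subsubsection*{General theory}
The closest work is \cite{CTW}, which extends results of Bowen \cite{Bo74}, Franco \cite{Fr} and Climenhaga--Thompson \cite{CT} for compact spaces. The variational principle and the gluing and cutting estimates below appear in \cite{CTW} under exact specification. We reprove what we need. Florio, Schapira and Vaugon \cite{FSV} construct a measure of maximal entropy for SPR H-flows, a class with shadowing and a closing lemma. They raise the questions of uniqueness and of existence without SPR for that class. On compact spaces, the $K$-property has been obtained from specification by passing to the product system; see \cite{Le,CaT} and, for recent work, \cite{Wang}.

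\subsubsection*{Countable-state Markov shifts}
The division into transient, null recurrent and positive recurrent potentials, with the corresponding invariant measures, is due to Sarig \cite{Sa99,Sa01}. Buzzi and Sarig \cite{BS} proved uniqueness of equilibrium states.

\subsubsection*{Geodesic flows}
In pinched negative curvature, the analogues of Theorems \ref{thm:Gibbs} and \ref{thm:ES} are found in \cite{Su,Ro,OP,PPS,PS}, and mixing is due to Babillot \cite{Bab}. Dilsavor and Thompson \cite{DT} treat bounded potentials on $\mathrm{CAT}(-1)$ spaces. Liu and Liu \cite{LL} recently characterized the measure of maximal entropy on non-compact rank one manifolds of nonpositive curvature. Peign\'e \cite{Pe} gives manifolds with finite Bowen--Margulis measure and no entropy gap at infinity, so SPR is not necessary for existence.

\subsubsection*{Sources of the methods}
Lemma \ref{lem:tail} adapts Bowen's proof of entropy expansivity \cite{Bo72}. The weights in \S\ref{sec:constr} are a variant of Patterson's \cite{Pa}. The arguments in \S\ref{sec:erg} adapt the second moment method and the Hopf argument, as used for the geometric dichotomy \cite{Ro}. Proposition \ref{prop:Katok} is modelled on the lower bounds in \cite{Bo74,CT,CTW}, and a related count with long sampling times is used in \cite{LL} to exclude singular measures. The last step of \S\ref{sec:mix} uses Marton's coupling method \cite{Ma}.

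\subsection{Organization}

We collect basic facts in \S\ref{sec:basic} and prove the change of scales in \S\ref{sec:scale}. Theorem \ref{thm:Gibbs} is proved in \S\S\ref{sec:constr}--\ref{sec:erg}, Theorem \ref{thm:ES} in \S\ref{sec:ES}, and Theorem \ref{thm:mix} in \S\ref{sec:mix}.

\section{Definitions and basic properties}\label{sec:basic}

\subsection{Notation and scales}

From now on we assume Conditions \ref{c:basic}--\ref{c:P}. Put $\bB_t(x,\zeta)=\{y:d_t(x,y)\le\zeta\}$, $B_t(Y,\zeta)=\bigcup_{x\in Y}B_t(x,\zeta)$ and $A^1=\{x:d(x,A)\le1\}$. Closed Bowen balls are compact, and so is $A^1$ when $A$ is. Fix a point $x_0\in X$.

By \eqref{eq:coh}, $d_u(f_sx,f_sy)\le d_t(x,y)$ whenever $[s,s+u]\subset[0,t]$. The equality case of \eqref{eq:coh} gives, by induction, the following \emph{concatenation principle}. Suppose that $0=T_0\le\dots\le T_k$, that $f_{T_j}x\in A$ for all $j$, and that $\zeta\le\rmet(A)$. Then
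\begin{equation}\label{eq:concat}
\max_{0\le j<k}d_{T_{j+1}-T_j}(f_{T_j}x,f_{T_j}y)\le\zeta\quad\Longrightarrow\quad d_{T_k}(x,y)\le\zeta.
\end{equation}
For compact $A$ we fix the scale
\[
r(A)=\tfrac1{10}\min\{1,\ \rexp(A^1),\ \rbow(A^1)\}
\]
and write $Q=Q(A^1)$. The letters $C,c$ denote positive constants that may change from line to line. They may depend on the compact sets and scales under discussion, but never on the orbit segments, their lengths or their number.

Shadowing many copies of $(x_0,0)$ gives arbitrarily long segments inside one compact set, so $P>-\infty$. Subtracting a constant from $\ph$, \emph{we assume that $P=0$}.

\subsection{Gluing}

\begin{lemma}\label{lem:glue}
Let $A$ be compact, $\zeta>0$ and $\rho=\min\{\zeta/3,r(A)\}$. Let $\TT$ be given by Condition \ref{c:spec} for $A$ and $\rho$. Given non-empty $(t_j,\zeta)$-separated sets $E_j\subset A_{t_j}$, $1\le j\le k$, there are gaps $\tau_1,\dots,\tau_{k-1}\in\TT$ and a $(T,\rho)$-separated set $E\subset(A^1)_T$, where $T=\sum t_j+\sum\tau_j$, such that
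\[
w_T(E)\ge c^k\prod_{j=1}^kw_{t_j}(E_j).
\]
Each point of $E$ $\rho$-shadows some sequence $(x_j,t_j)_j$, $x_j\in E_j$, with these gaps.
\end{lemma}

\begin{proof}
Choose a shadowing point $y$ for each member of $\prod E_j$. During a gap, its orbit stays in the compact set $f_{[0,\max\TT]}A^1$, where $\ph$ is bounded. With the Bowen property this gives $\Phi(y,T)\ge\sum\Phi(x_j,t_j)-Ck$. Of the $|\TT|^{k-1}$ sequences of gaps, keep the one that carries the largest weight. Points with the same gaps that shadow different members of $\prod E_j$ are at $d_T$-distance greater than $\zeta-2\rho\ge\rho$.
\end{proof}

\begin{lemma}\label{lem:upper}
For compact $A$ and $\zeta>0$, we have $Z_t(A,\zeta)\le C$ for all $t\ge0$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:glue} to $k$ copies of one separated set $E'\subset A_t$. Then $\Lambda(T,\rho,(A^1)_T)\ge(cw_t(E'))^k$, where $(k-1)\min\TT\le T\le k(t+\max\TT)$. Since $P=0$, letting $k\to\infty$ gives $cw_t(E')\le1$.
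\end{proof}

\section{Changing scales and uniform counting bounds}\label{sec:scale}

\subsection{A uniform bound inside Bowen balls}

We first prove a subexponential bound along orbits that return regularly. Specification then improves it to a uniform bound for all segments.

\begin{lemma}\label{lem:tail}
Let $B$ be compact, $\theta=\min\{1,\rexp(B)\}$, $\LL\subset(0,\infty)$ finite, and $\rho,\gamma>0$. There is $C_0$ with the following property. Suppose that $0=T_0<\dots<T_k$ has increments in $\LL$ and that $f_{T_j}z\in B$ for all $j$. Then every $(T_k,\rho)$-separated subset of $\bB_{T_k}(z,\theta)$ has at most $C_0e^{\gamma k}$ points.
\end{lemma}

\begin{proof}
We may assume that $\rho\le\rmet(B^1)$. Put $D=d_{\max\LL}$, and let $\alpha$ be given by Condition \ref{c:exp} for $B$. By uniform continuity there is a finite set $\Theta\subset[-\alpha,\alpha]$ such that each $s\in[-\alpha,\alpha]$ has some $s'\in\Theta$ with $\sup_{u\in B}D(f_su,f_{s'}u)\le\rho/4$. Fix $L\in\NN$ with $|\Theta|\le e^{\gamma L}$.

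We claim that some $n\ge L$ has the following property. Suppose that $s_{-n}<\dots<s_n$ has increments in $\LL$ and $s_0=0$, that $f_{s_j}u\in B$ for $|j|\le n$, and that $d_{s_n-s_{-n}}(f_{s_{-n}}u,f_{s_{-n}}v)\le\theta$. Then there is $s\in[-\alpha,\alpha]$ such that
\[
D(f_{s_i}v,f_{s_i+s}u)<\rho/4\quad\text{for }0\le i<L.
\]
If not, take a counterexample for each $n$. Pass to a subsequence along which $u$ and $v$ converge and each $s_j$ is eventually constant. The limits satisfy the hypothesis of Condition \ref{c:exp}, so $v=f_su$ in the limit, with $|s|\le\alpha$. By continuity this $s$ works for all late members of the subsequence, which is a contradiction.

Now attach a record to each $y\in\bB_{T_k}(z,\theta)$. For each $j\in\{n,n+L,\dots\}$ with $j\le k-n$, use the claim to record some $s'\in\Theta$ such that
\[
D(f_{T_{j+i}}y,\,f_{s'}f_{T_{j+i}}z)\le\rho/2\quad\text{for }0\le i<L.
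\]
There are at most $k/L$ such blocks, and they omit at most $2n$ indices $j<k$. For each omitted index, record a set containing $f_{T_j}y$ from a fixed finite cover of $B^1$ by sets of $D$-diameter at most $\rho$. There are at most $C_0e^{\gamma k}$ records. By \eqref{eq:concat} on $B^1$, points with the same record are within $d_{T_k}$-distance $\rho$.
\end{proof}

\begin{proposition}\label{prop:scale}
For compact $A$ and $\zeta>0$ there is $N$ such that, for all $(x,t)\in\CC_A$, every $(t,\zeta)$-separated subset of $\bB_t(x,2r(A))$ has at most $N$ points.
\end{proposition}

\begin{proof}
Put $r=r(A)$, $B=A^1$ and $\rho=\min\{\zeta/3,r\}$. Take $\TT$ for $B$ and $\rho$, and cover $B$ by $M$ sets of $d_{\max\TT}$-diameter at most $r$. We show that $N=M|\TT|$ works.

Let $E\subset\bB_t(x,2r)$ be $(t,\zeta)$-separated, and note that $E\subset B_t$. For each $(x_1,\dots,x_k)\in E^k$, choose a point that $\rho$-shadows $(x_1,t),\dots,(x_k,t),(x,0)$. At both ends of each gap its orbit is within $3r$ of $A$, and hence in $B$. Record the $k$ gaps, and for each gap record a member of the cover in which it starts. At least $(|E|/N)^k$ sequences have the same record.

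Let $T$ be the common total length of these sequences. Their shadowing points are $(T,\rho)$-separated. Any two of them are within $4r+2\rho\le6r$ on each of the $k$ segments and within $r$ on each gap. By \eqref{eq:concat}, they all lie within $d_T$-distance $6r$ of any one of them. Lemma \ref{lem:tail} with $\LL=t+\TT$ gives $(|E|/N)^k\le C_0e^{\gamma k}$, where $C_0$ is independent of $k$. Letting $k\to\infty$ and then $\gamma\to0$ gives $|E|\le N$.
\end{proof}

Expansivity will not be used again.

\subsection{Comparison of partition sums}

\begin{lemma}\label{lem:cut}
Let $A$ be compact, $\zeta>0$ and $0<\zeta'\le r(A)$.
\begin{enumerate}
\item[(a)] If $E\subset A_t$ and $Y\subset\bigcup_{x\in E}\bB_t(x,2r(A))$, then $\Lambda(t,\zeta,Y)\le Cw_t(E)$. In particular, $\Lambda(t,\zeta,Y)\le C\Lambda(t,\zeta',Y)$ for every $Y\subset A_t$.
\item[(b)] If $0=T_0\le\dots\le T_k$ and $f_{T_j}Y\subset A$ for all $j$, then
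\[
\Lambda(T_k,\zeta,Y)\le Ce^{kQ}\prod_{j=0}^{k-1}\Lambda(T_{j+1}-T_j,\zeta',f_{T_j}Y).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim of (a) follows from Proposition \ref{prop:scale} and the Bowen property. For the second, let $E$ be a maximal $(t,\zeta')$-separated subset of $Y$.

For (b), choose maximal $(T_{j+1}-T_j,\zeta')$-separated sets $E_j\subset f_{T_j}Y$. Label each $y\in Y$ by a member $(x_j)$ of $\prod E_j$ with $d_{T_{j+1}-T_j}(f_{T_j}y,x_j)\le\zeta'$. By \eqref{eq:concat}, points with the same label are within $d_{T_k}$-distance $2r(A)$. Apply (a) to a set containing one point of $Y$ for each label that occurs, and use the Bowen property on each piece.
\end{proof}

We refer to (b) as \emph{cutting} at the times $T_j$. Now let
\[
K=f_{[0,1]}\bB_0(x_0,1).
\]
Given $0<\eps\le r(K)$, choose a maximal $(n,\eps)$-separated set $S_n\subset K_n$ for each integer $n\ge0$, and put $z_n=w_n(S_n)$. The sequence $(z_n)$ is bounded by Lemma \ref{lem:upper}.

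\begin{lemma}\label{lem:compare}
For compact $A$ and $\zeta>0$ there is $p\in\NN$ such that
\[
Z_t(A,\zeta)\le C\bar z(t)\quad\text{for all }t\ge0,\qquad\text{where }\bar z(t)=\sum_{t\le n\le t+p}z_n.
\]
Hence $\limsup_n\frac1n\log z_n=0$. Moreover, $\ph$ is recurrent if and only if $\sum z_n=\infty$, and positive recurrent if and only if $\limsup_N\frac1N\sum_{n\le N}z_n>0$.
\end{lemma}

\begin{proof}
Let $E'\subset A_t$ be $(t,\zeta)$-separated. Apply Lemma \ref{lem:glue} on $A\cup K$ to $\{x_0\},E',\{x_0\}$, with lengths $0,t,0$. The resulting segments start and end in $\bB_0(x_0,1)$. So for $n=\lceil T\rceil$, the glued set $E$ is an $(n,\rho)$-separated subset of $K_n$, and $w_n(E)\ge cw_t(E')$. Lemma \ref{lem:cut}(a) gives $w_n(E)\le Cz_n$, and $t\le n\le t+2\max\TT+1$. The remaining claims follow because $P=0$ and $z_n\le Z_n(K,\eps)$.
\end{proof}

\section{Construction of Gibbs measures}\label{sec:constr}

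\subsection{Measures and partition sums}

\begin{lemma}\label{lem:meas}
Let $m$ satisfy the upper Gibbs bound, let $A$ be compact, and let $\zeta\le r(A)$.
\begin{enumerate}
\item[(a)] $m(Y)\le C\Lambda(t,\zeta,Y)$ for every Borel set $Y\subset A_t$.
\item[(b)] If $(x_j,t_j)\in\CC_A$ and $s_j+t_j\le s_{j+1}$, then
\[
m\Big(\bigcap_{j=1}^kf_{-s_j}\bB_{t_j}(x_j,\zeta)\Big)\le C^k\prod_{j=1}^ke^{\Phi(x_j,t_j)}.
\]
\item[(c)] If $m$ is Gibbs, then $\Lambda(t,\zeta,Y)\le Cm(B_t(Y,\zeta))$ for every $Y\subset A_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), let $\zeta_0$ be a scale at which the upper bound holds on $A$. Cover $Y$ by the $\zeta_0$-balls around a maximal $(t,\zeta_0/2)$-separated subset, and apply Lemma \ref{lem:cut}(a).

For (b), we may take $s_1=0$. Apply (a) on $A^1$ and cut at the times $s_j$ and $s_j+t_j$. The $j$th ball contributes at most $Ce^{\Phi(x_j,t_j)}$ by Lemma \ref{lem:cut}(a). Each interval in between contributes at most $C$ by Lemma \ref{lem:upper}.

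For (c), the $\zeta/2$-balls around the points of a separated set are disjoint.
\end{proof}

\subsection{The construction}

\begin{proposition}\label{prop:constr}
For each $\eps\le r(K)$ there is an invariant Radon measure $m^\eps$ such that, for every compact $A$ and all $(x,t)\in\CC_A$,
\[
m^\eps(B_t(x,r(A)))\le Ce^{\Phi(x,t)}\quad\text{and}\quad m^\eps(\bB_t(x,2\eps))\ge ce^{\Phi(x,t)}.
\]
\end{proposition}

\begin{proof}
By Lemma \ref{lem:compare}, for each $k\in\NN$ there is $n_k$ with $z_{n_k}\ge ke^{-n_k/k}$. Put
\[
g_k(u)=e^{-|u-n_k|/k},\qquad G_k=\sum_{n\ge0}g_k(n)z_n<\infty.
\]
Then
\begin{equation}\label{eq:g}
g_k(u)\le e^{|u-v|/k}g_k(v)\quad\text{and}\quad g_k(0)/G_k\le1/k.
\end{equation}
For a Borel set $Y$, let $I_Y(n,u)=w_n(S_n\cap f_{-u}Y)$ if $0\le u\le n$, and $I_Y(n,u)=0$ otherwise. Define finite measures by
\begin{equation}\label{eq:mk}
m_k(Y)=G_k^{-2}\sum_{n\ge0}\int_0^ng_k(u)g_k(n-u)I_Y(n,u)\,du.
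\end{equation}
The ends of the segments are negligible. Indeed, for fixed $t$, \eqref{eq:g} gives
\begin{equation}\label{eq:ends}
G_k^{-2}\sum_{n\ge0}z_n\int_{\min\{|u|,|n-u|\}\le t}g_k(u)g_k(n-u)\,du\le\frac{4te^{2t/k}}{k}\longrightarrow0.
\end{equation}

\emph{Upper bound.}
Let $Y=B_t(x,r(A))$ and $0\le u\le n-t$. Cut at the times $0,u,u+t,n$, working on $K\cup A^1$. Lemmas \ref{lem:cut} and \ref{lem:compare} give
\[
I_Y(n,u)\le C\,\bar z(u)\,e^{\Phi(x,t)}\,\bar z(n-u-t).
\]
By \eqref{eq:g},
\[
\sum_{n\ge u+t}g_k(n-u)\bar z(n-u-t)\le(p+1)e^{(t+p)/k}G_k,
\qquad
\int_0^\infty g_k(u)\bar z(u)\,du\le pe^{p/k}G_k.
\]
Using \eqref{eq:ends} for $u>n-t$, we get $\limsup_km_k(Y)\le Ce^{\Phi(x,t)}$. The case $t=0$ shows that $(m_k)$ is bounded on each compact set. So a subsequence converges vaguely to a Radon measure $m^\eps$. Since $Y$ is open, $m^\eps(Y)\le Ce^{\Phi(x,t)}$.

\emph{Invariance.}
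Let $\psi\in C_c(X)$ and $s>0$. Passing from $m_k(\psi)$ to $m_k(\psi\circ f_s)$ translates $u$ by $s$ in \eqref{eq:mk}. This changes the weight by a factor between $e^{-2s/k}$ and $e^{2s/k}$, and changes the domain of integration by intervals covered by \eqref{eq:ends}. Hence $m^\eps(\psi\circ f_s)=m^\eps(\psi)$.

\emph{Lower bound.}
Let $Y=\bB_t(x,2\eps)$. Fix integers $a,b\ge0$ with $z_az_b>0$, and fix $v\in[0,1]$. Apply Lemma \ref{lem:glue} at scale $\eps$, on $K\cup f_{[-1,0]}A$, to
\[
\{x_0\},\ S_a,\ \{f_{-v}x\},\ S_b,\ \{x_0\},\qquad\text{with lengths }0,\ a,\ t+v,\ b,\ 0.
\]
Put $n=\lceil T\rceil$ and $u=a+\tau_1+\tau_2+v$. As in Lemma \ref{lem:compare}, the glued set $E$ is an $(n,\rho)$-separated subset of $K_n$ with $w_n(E)\ge cz_az_be^{\Phi(x,t)}$. Also $f_uE\subset B_t(x,\eps)$.

Each point of $E$ is within $d_n$-distance $\eps$ of a point of $S_n$, and that point lies in $f_{-u}Y$. So Lemma \ref{lem:cut}(a) gives $I_Y(n,u)\ge cz_az_be^{\Phi(x,t)}$. With an integer $q\ge4\max\TT+2$, it follows that for every $v\in[0,1]$,
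\[
\sum_{\sigma\in\TT+\TT}\ \sum_{0\le n-a-b-t\le q}I_Y(n,a+\sigma+v)\ge cz_az_be^{\Phi(x,t)}.
\]
Integrating in $v$ gives
\[
\sum_{0\le n-a-b-t\le q}\ \int_a^{a+q}I_Y(n,u)\,du\ge cz_az_be^{\Phi(x,t)}.
\]
On this region of pairs $(n,u)$ we have $g_k(u)g_k(n-u)\ge e^{-(t+2q)/k}g_k(a)g_k(b)$. Each pair lies in at most $(q+1)^2$ of the regions. Summing over $a$ and $b$ gives $m_k(Y)\ge ce^{-(t+2q)/k}e^{\Phi(x,t)}$. Since $Y$ is compact, $m^\eps(Y)\ge ce^{\Phi(x,t)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Gibbs}(1)]
Take $\eps_j\to0$. Let $C_{ij}$ be the constant in the upper bound for $m^{\eps_j}$ on $\bB_0(x_0,i)$. The scale of that bound does not depend on $j$. Choose $c_j>0$ with $c_jC_{ij}\le2^{-j}$ for all $i\le j$. Then $\sum_jc_jm^{\eps_j}$ is Radon and satisfies the upper bound on every compact set. It satisfies the lower bound at every scale because $\eps_j\to0$.
\end{proof}

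From now on we fix $\eps=r(K)$ in the definitions of $S_n$ and $z_n$.

\section{Conservativity and ergodicity}\label{sec:erg}

\subsection{Conservativity}

For an invariant Radon measure, $\Xrec$ is the conservative part of the Hopf decomposition \cite[\S1.1]{Aa}. In particular, if $m$ is conservative, then almost every point of any Borel set returns to that set infinitely often under both $f_1$ and $f_{-1}$.

\begin{proposition}\label{prop:cons}
If $\ph$ is transient, then every measure satisfying the upper Gibbs bound is dissipative. If $\ph$ is recurrent and $m$ is Gibbs, then $m|_{\Xrec}$ is Gibbs.
\end{proposition}

\begin{proof}
In the transient case, Lemma \ref{lem:meas}(a) gives $\sum_nm(A_n)<\infty$ for each compact $A$, and the Borel--Cantelli lemma applies.

In the recurrent case only the lower bound needs proof. Let $(x,t)\in\CC_A$ and $\zeta\le r(A)$. Put
\[
A'=A^1\cup f_{[0,1]}K^1,\qquad U_n=B_t(x,\zeta)\cap f_{-(t+n)}A',\qquad\Sigma_N=\sum_{n\le N}z_n.
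\]
Apply Lemma \ref{lem:glue} to $\{x\}$ and $S_b$ at scale $\min\{\zeta,\eps\}$. The balls $B_T(y,\rho/2)$ around the glued points are disjoint, and they lie in $U_n$ for $n=\lceil b+\tau_1\rceil$. Thus $m(U_n)\ge ce^{\Phi(x,t)}z_b$ for some $n\in[b,b+q]$, where $q=\lceil\max\TT\rceil$. Summing over $b$ gives
\[
\sum_{n\le N}m(U_n)\ge ce^{\Phi(x,t)}\Sigma_{N-q}.
\]
For $n\le n'$, apply Lemma \ref{lem:meas}(a) on $A'$ and cut at the times $0,t,t+n,t+n'$. This gives $m(U_n\cap U_{n'})\le Ce^{\Phi(x,t)}\bar z(n)\bar z(n'-n)$, and so
\[
\sum_{n,n'\le N}m(U_n\cap U_{n'})\le Ce^{\Phi(x,t)}\Sigma_{N+p}^2.
\]
Since $(z_n)$ is bounded and $\Sigma_N\to\infty$, we have $\Sigma_{N-q}/\Sigma_{N+p}\to1$. The Kochen--Stone inequality \cite{KS}, applied in the finite measure space $B_t(x,\zeta)$, gives
\[
m\big(\limsup_nU_n\big)\ge\limsup_{N\to\infty}\frac{\big(\sum_{n\le N}m(U_n)\big)^2}{\sum_{n,n'\le N}m(U_n\cap U_{n'})}\ge ce^{\Phi(x,t)}.
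\]
Finally, $\limsup_nU_n\subset B_t(x,\zeta)\cap\Xrec$.
\end{proof}

\subsection{Ergodicity}

We follow the Hopf argument, using specification to join a past to a future.

\begin{proposition}\label{prop:erg}
Every conservative Gibbs measure $m$ is ergodic.
\end{proposition}

\begin{proof}
Fix a positive continuous function $\chi\in L^1(m)$. By Hopf's ratio ergodic theorem \cite[\S2.2]{Aa}, for $\psi\in L^1(m)$ the limits
\[
\psi^*(x)=\lim_{t\to\pm\infty}\frac{\int_0^t\psi(f_sx)\,ds}{\int_0^t\chi(f_sx)\,ds}
\]
exist and agree almost everywhere, and the denominators diverge. The function $\psi^*$ is the conditional expectation of $\psi/\chi$ on the invariant sets, with respect to $\chi m$.

Suppose that an invariant set $Y$ and its complement both have positive measure. Approximating $\chi\cdot(\one_Y-\one_{X\setminus Y})$ in $L^1(m)$, we find $\psi\in C_c(X)$ and a compact set $A$ such that $\psi^*$ takes each sign on a subset of $A$ of positive measure. Let $L=(A^1\cup\supp\psi)^1$ and $\psi_\pm=\psi\pm2\eta\one_L$. For small $\eta>0$, the sets
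\[
U=A\cap\{(\psi_+)^*<0\},\qquad V=A\cap\{(\psi_-)^*>0\}
\]
have positive measure. By uniform continuity of $\psi$, there is $\zeta\le r(A)$ such that
\begin{equation}\label{eq:near}
d(x,y)\le\zeta\quad\Longrightarrow\quad\psi(y)\le\psi_+(x)\ \text{ and }\ (\psi-\eta\one_{A^1})(y)\ge\psi_-(x).
\end{equation}

Fix $N\in\NN$. For almost every $v\in V$ there is a least integer $n=n(v)\ge N$ such that $f_nv\in A$ and $\int_0^n\psi_-(f_sv)\,ds>0$. For $n=N,N+1,\dots$ in turn, select a maximal set of points with $n(v)=n$, subject to the requirement that any two distinct points selected so far satisfy
\begin{equation}\label{eq:prefix}
d_{\min\{n(v),n(v')\}}(v,v')>\zeta.
\end{equation}
Call the resulting countable set $\mathcal V$. By maximality, the balls $\bB_{n(v)}(v,\zeta)$, $v\in\mathcal V$, cover almost all of $V$. Lemma \ref{lem:meas}(b) gives
\[
\sum_{v\in\mathcal V}e^{\Phi(v,n(v))}\ge cm(V).
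\]
In the same way, for almost every $u\in U$ there is a least integer $n=n(u)\ge N$ such that $f_{-n}u\in A$ and $\int_{-n}^0\psi_+(f_su)\,ds<0$. We select $\mathcal U\subset U$ so that distinct points satisfy $d_n(f_{-n}u,f_{-n}u')>\zeta$ for $n=\min\{n(u),n(u')\}$, and
\[
\sum_{u\in\mathcal U}e^{\Phi(f_{-n(u)}u,\,n(u))}\ge cm(U).
\]

Take $\TT$ for $A$ and $\zeta/4$. For $(u,v)\in\mathcal U\times\mathcal V$, let $y$ be a point that $\zeta/4$-shadows $(f_{-n(u)}u,n(u))$ and $(v,n(v))$ with a gap $\tau\in\TT$. Put
\[
W(u,v)=f_{n(u)}B_{n(u)+\tau+n(v)}(y,\zeta/4)\subset A^1.
\]
The lower Gibbs bound gives $m(W(u,v))\ge ce^{\Phi(f_{-n(u)}u,n(u))+\Phi(v,n(v))}$. Every $z\in W(u,v)$ satisfies
\begin{equation}\label{eq:z}
d_{n(u)}(f_{-n(u)}z,f_{-n(u)}u)<\zeta/2,\qquad d_{n(v)}(f_\tau z,v)<\zeta/2.
\end{equation}
By \eqref{eq:prefix} and its analogue for $\mathcal U$, the sets $W(u,v)$ that have a given gap $\tau$ are disjoint. So the union $W_N$ of all the sets $W(u,v)$ has measure at least $cm(U)m(V)$, where $c$ does not depend on $N$.

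Since $m(A^1)<\infty$, the set $\limsup_NW_N$ has positive measure. Let $z$ belong to it. By \eqref{eq:near} and \eqref{eq:z}, there are arbitrarily large $n$ and $n'$, and some $\tau\in\TT$, such that
\[
\int_{-n}^0\psi(f_sz)\,ds<0<\int_\tau^{\tau+n'}(\psi-\eta\one_{A^1})(f_sz)\,ds.
\]
For almost every such $z$ this gives $\psi^*(z)\le0\le\psi^*(z)-\eta(\one_{A^1})^*(z)$. This is impossible, because $(\one_{A^1})^*>0$ almost everywhere on $A^1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Gibbs}(2) and (3)]
Proposition \ref{prop:cons} gives (2) and the existence claim in (3). If $m$ and $m'$ are conservative Gibbs measures, then so is $m+m'$, which is therefore ergodic. The density of $m$ with respect to $m+m'$ is invariant, so it is constant. Thus $m$ and $m'$ are proportional.

By the mean ergodic theorem in $L^2(m)$, for compact $A$ we have
\[
\frac1N\int_0^Nm(A_t)\,dt\longrightarrow\frac{m(A)^2}{m(X)}.
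\]
Lemmas \ref{lem:meas} and \ref{lem:compare} give $m(K_t)\le C\bar z(t)$. With $A=f_{[0,1]}K^1$, Lemma \ref{lem:meas}(c) gives $z_n\le Cm((K^1)_n)\le Cm(A_t)$ for $t\in[n,n+1]$. Since $m(K)>0$, the averages of $z_n$ tend to $0$ if and only if $m(X)=\infty$.
\end{proof}

\section{Uniform Katok estimates and equilibrium states}\label{sec:ES}

\subsection{A uniform Katok estimate}

If a flow is ergodic for a probability $\nu$, then so is $f_s$ for some $s>0$ \cite{PuS}. The next lemma is Katok's entropy inequality \cite{Ka}; see \cite{Ri} for non-compact spaces.

\begin{lemma}\label{lem:Katok}
Let $\nu$ be an ergodic probability and $h<h_\nu$. There is $\delta>0$, and there are sets $X'$ of measure arbitrarily close to $1$, such that $\nu(X'\cap\bB_t(x,\delta))\le e^{-ht}$ for all $x\in X$ and all sufficiently large $t$.
\end{lemma}

\begin{proof}
Let $F=f_s$ be ergodic, and let $\xi$ be a finite partition with $h_\nu(F,\xi)>sh$. Given $\gamma>0$, choose compact subsets of the atoms whose union $L$ has measure greater than $1-\gamma$. Let $2\delta$ be less than the distance between any two of these subsets.

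The Birkhoff, Shannon--McMillan--Breiman and Egorov theorems give $X'$ such that the following holds for all large $n$ and all $y\in X'$. The $\xi$-name of $y$ of length $n$ has measure at most $e^{-n(h_\nu(F,\xi)-\gamma)}$, and at most $\gamma n$ of the first $n$ iterates of $y$ lie outside $L$. For $n=\lfloor t/s\rfloor$, the names of two points of $X'\cap\bB_t(x,\delta)$ differ in at most $2\gamma n$ places. So these points have at most $e^{n\kappa(\gamma)}$ names, where $\kappa(\gamma)\to0$ as $\gamma\to0$. It suffices to take $\gamma$ small.
\end{proof}

\begin{proposition}\label{prop:Katok}
For compact $A$ and $\zeta\le r(A)$ there is $C_*$ with the following property. If $\nu$ is an ergodic probability with $\int\ph^-d\nu<\infty$, $n\in\NN$, and $Y\subset A_n$ is a Borel set with $\nu(Y)>0$, then
\[
n\Big(h_\nu+\int\ph\,d\nu\Big)\le C_*+\nu(Y)\log\min\{1,\Lambda(n,\zeta,Y)\}.
\]
\end{proposition}

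\begin{proof}
Fix real numbers $h<h_\nu$, $a<\int\ph\,d\nu$ and $\theta\in(0,\nu(Y))$, and take $\delta$ from Lemma \ref{lem:Katok}. The points whose $f_n$-orbit visits $Y$ with frequency at least $\nu(Y)$ form an $f_n$-invariant set of positive measure. This set meets $Y$ in positive measure. So for a suitable $X'$ there is $W\subset Y\cap X'$ with $\nu(W)>0$ such that, for all large $k$ and all $x\in W$,
\[
\Phi(x,kn)\ge kna,\qquad|J(x)|\ge\theta k,\quad\text{where }J(x)=\{0\le j<k:f_{jn}x\in Y\}.
\]
By the mean ergodic theorem, $W_k=W\cap f_{-kn}W$ has measure at least $\nu(W)^2/2$ for infinitely many $k$. For large such $k$, Lemma \ref{lem:Katok} shows that a maximal $(kn,\delta)$-separated subset of $W_k$ has at least $\nu(W_k)e^{knh}$ points. Hence
\begin{equation}\label{eq:low}
\Lambda(kn,\delta,W_k)\ge\tfrac12\nu(W)^2e^{kn(h+a)}.
\end{equation}

For an upper bound, split $W_k$ into at most $2^k$ sets according to $J=J(x)$. Cut each set at the times $0$ and $kn$, and at $jn$ and $(j+1)n$ for $j\in J$. At all of these times the orbit is in $A$, and there are at most $k$ pieces. Let $C_1\ge1$ be the bound for $Z_t(A,\zeta)$ from Lemma \ref{lem:upper}. Every piece contributes at most $C_1$, whatever its length. The pieces indexed by $J$ also contribute at most $\Lambda(n,\zeta,Y)$. So Lemma \ref{lem:cut}(b) gives
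\[
\Lambda(kn,\delta,W_k)\le C\,(2e^QC_1)^k\min\{1,\Lambda(n,\zeta,Y)\}^{\theta k}.
\]
Here only $C$ depends on $\delta$. Compare with \eqref{eq:low} and let $k\to\infty$. Then let $h$, $a$ and $\theta$ increase to their limits. This proves the claim with $C_*=\log(2e^QC_1)$.
\end{proof}

\subsection{The variational principle}

Let $\nu$ be ergodic with $\int\ph^-d\nu<\infty$. Choose a compact set $A$ with $\nu(A)>3/4$, so that $\nu(A_n)>1/2$ for all $n$. Taking $Y=A_n$ in Proposition \ref{prop:Katok} and letting $n\to\infty$ gives
\begin{equation}\label{eq:vp}
h_\nu+\int\ph\,d\nu\le0.
\end{equation}
By ergodic decomposition, \eqref{eq:vp} holds for every invariant probability with $\int\ph^-d\nu<\infty$. In particular, every such measure has $\ph\in L^1(\nu)$ and $h_\nu<\infty$.

For the reverse inequality, fix $n\ge1$ with $z_n>0$ and apply Lemma \ref{lem:glue} to $k$ copies of $S_n$. Let $\Omega$ be the compact invariant set of points whose orbit meets $K^1$ in every closed time interval of length $n+\max\TT$. In the proof of that lemma, add more and more copies of $(x_0,0)$ at both ends of each sequence and pass to a limit. The glued points then lie in $\Omega$ and shadow with error at most $\rho$, which is all the proof requires.

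By \eqref{eq:concat} on $\Omega$, distinct glued points satisfy $d_1(f_jy,f_jy')>\min\{\rho,\rmet(\Omega)\}$ for some integer $j\in[0,T)$. Since $T\ge kn$, the classical pressure of $\ph$ on $\Omega$ is at least $\frac1n\min\{0,\log(cz_n)\}$. The classical variational principle \cite[Theorem 9.10]{Wa} and Lemma \ref{lem:compare} now show that the supremum of $h_\nu+\int\ph\,d\nu$ is $0=P$.

\subsection{Uniqueness}

Let $\nu$ be an ergodic equilibrium state, and choose $A$ as above. For each $\zeta\le r(A)$, Proposition \ref{prop:Katok} gives
\begin{equation}\label{eq:unif}
\Lambda(n,\zeta,Y)\ge e^{-4C_*}\quad\text{whenever }Y\subset A_n\text{ and }\nu(Y)\ge1/4.
\end{equation}
Taking $Y=A_n$ shows that $\ph$ is positive recurrent, so $\mu_\ph$ exists.

Let $\psi\in C_c(X)$ and $\eta>0$. Choose $\zeta\le r(A)$ so that $|\psi(x)-\psi(y)|\le\eta$ when $d(x,y)\le\zeta$. Put
\[
Y_n=\Big\{x\in A_n:\Big|\frac1n\int_0^n\psi(f_sx)\,ds-\int\psi\,d\nu\Big|\le\eta\Big\}.
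\]
For large $n$ we have $\nu(Y_n)\ge1/4$. By \eqref{eq:unif} and Lemma \ref{lem:meas}(c), $\mu_\ph(B_n(Y_n,\zeta))\ge c$. On this set, the average of $\psi$ over $[0,n]$ is within $2\eta$ of $\int\psi\,d\nu$. Since $\mu_\ph$ is ergodic, $|\int\psi\,d\mu_\ph-\int\psi\,d\nu|\le2\eta$. Therefore $\nu=\mu_\ph$.

By \eqref{eq:vp}, almost every ergodic component of an equilibrium state is an equilibrium state. This proves Theorem \ref{thm:ES}(1) and the necessity in (2).

\subsection{Existence}

Let $\ph$ be positive recurrent, write $\mu=\mu_\ph$, and choose $s>0$ so that $f_s$ is ergodic. Let $R\colon K\to s\NN$ be the first return time of $f_s$ to $K$, and let $F_K$ be the first return map. Let $\mu_K$ be the normalized restriction of $\mu$, and put $\Phi_R(x)=\Phi(x,R(x))$. By Kac's formula, $R\in L^1(\mu_K)$.

For each $t\in s\NN$, choose a maximal $(t,r(K)/2)$-separated subset of $\{R=t\}$. Partition $\{R=t\}$ into Borel sets, each contained in the closed $r(K)/2$-ball around its own point of this subset. This defines a countable partition $\beta$ of $K$ modulo null sets. Write $(x_w,t_w)$ for the segment attached to $w\in\beta$, so that $|\Phi_R-\Phi(x_w,t_w)|\le Q$ on $w$.

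Let $\beta^k(x)$ be the atom of $\bigvee_{j<k}F_K^{-j}\beta$ containing $x$. By \eqref{eq:concat}, it lies in $\bB_T(x,r(K))$, where $T$ is the $k$th return time of $x$. So Lemma \ref{lem:meas}(b), applied to this single ball, gives
\begin{equation}\label{eq:cyl}
-\log\mu_K(\beta^k(x))\ge-\sum_{j<k}\Phi_R(F_K^jx)-C.
\end{equation}
We will use the following consequence of Jensen's inequality. If $\sum_we^{-a_w}<\infty$ and $\sum_w\mu_K(w)|a_w|<\infty$, then $H_{\mu_K}(\beta)<\infty$.

Suppose that $\int\ph^-d\mu<\infty$. Then $\ph\in L^1(\mu)$ by \eqref{eq:vp}, and $\Phi_R\in L^1(\mu_K)$ by Kac's formula. Take $a_w=t_w-\Phi(x_w,t_w)$. Lemma \ref{lem:upper} gives $\sum_we^{-a_w}\le C\sum_{t\in s\NN}e^{-t}$, so $H_{\mu_K}(\beta)<\infty$. Integrating \eqref{eq:cyl}, dividing by $k$ and letting $k\to\infty$ gives
\[
h_{\mu_K}(F_K)\ge h_{\mu_K}(F_K,\beta)\ge-\int\Phi_R\,d\mu_K.
\]
Multiply by $\mu(K)/s$. The formulas of Abramov and Kac give $h_\mu\ge-\int\ph\,d\mu$. So $\mu$ is an equilibrium state, which proves Theorem \ref{thm:ES}(2).

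Now suppose instead that $h_{GS}<\infty$ and $\sup\ph<\infty$. At most $Ce^{(h_{GS}+1)t}$ atoms have $t_w=t$. Taking $a_w=(h_{GS}+2)t_w$, we again get $H_{\mu_K}(\beta)<\infty$. By \eqref{eq:cyl} with $k=1$, the function $-\Phi_R$ is bounded above by an integrable function. Since
\[
\int_0^{R(x)}\ph^-(f_ux)\,du\le R(x)\max\{0,\sup\ph\}-\Phi_R(x),
\]
Kac's formula gives $\int\ph^-d\mu<\infty$. This completes the proof of Theorem \ref{thm:ES}.

\begin{remark}\label{rmk:int}
Suppose that $X$ is non-compact and $\ph$ has an equilibrium state $\mu$. Then some positive recurrent potential has none. Indeed, let $f_s$ be ergodic. Choose non-zero $v_j\in C_c(X)$ such that the sets $f_{[-s,0]}\supp v_j$ are disjoint and locally finite. Each $v_j\circ f_s-v_j$ has integral $0$, and it is non-zero in $L^1(\mu)$ by ergodicity and full support. After rescaling the $v_j$, the continuous function $\psi=\sum_j(v_j\circ f_s-v_j)$ satisfies $\int\psi^-d\mu=\infty$.

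The function $\psi$ is the derivative along the flow of the continuous function $\sum_j\int_0^sv_j\circ f_t\,dt$, so its integrals are bounded on each $\CC_A$. Thus $\ph+\psi$ has the Bowen property and the same pressure, recurrence type and Gibbs measures as $\ph$. By Theorem \ref{thm:ES}(2), it has no equilibrium state.
\end{remark}

\section{Mixing and the Bernoulli property}\label{sec:mix}

\subsection{Mixing}

Assume that specification is exact. Equip $X\times X$ with the diagonal flow, the maxima of the metrics $d_t$, and the potential $\ph(x)+\ph(y)$. Conditions \ref{c:basic}, \ref{c:spec} and \ref{c:Bow} pass to this product system.

For a compact subset of $A\times A$, use the scale $r(A)$. Proposition \ref{prop:scale} holds for the product. Indeed, the ball in question is covered by boundedly many products of closed $\zeta/2$-balls, and each of these contains at most one point of a $(t,\zeta)$-separated set. By Lemma \ref{lem:cut}(a), the partition sum over $A_t\times A_t$ lies between $Z_t(A,\zeta)^2$ and $CZ_t(A,r(A))^2$. So the product has pressure $0$. Since expansivity was used only for Proposition \ref{prop:scale}, Theorem \ref{thm:Gibbs} and Proposition \ref{prop:cons} apply to the product.

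\begin{proof}[Proof of Theorem \ref{thm:mix}(1)]
Let $m$ be a conservative Gibbs measure. Then $m\times m$ is Gibbs for the product. Define $\sigma_t(U\times V)=m(U\cap f_{-t}V)$, and let $\sigma$ be a vague limit point of $\sigma_t$ as $t\to\infty$. It is invariant, and its marginals are at most $m$. By Lemma \ref{lem:meas}(b) with $k=2$, it satisfies the upper Gibbs bound.

The measure $\sigma$ is conservative. Indeed, for compact $U$, the set $U\times X$ has finite $\sigma$-measure, and almost all of its points return to it under $f_1\times f_1$. Poincar\'e recurrence for the first return map then applies to each set $U\times V$ with $V$ compact.

Suppose that $\sigma\ne0$. By Proposition \ref{prop:cons}, the product system is recurrent, and $(X\times X)_{\mathrm{rec}}$ has positive $(m\times m)$-measure. This set is invariant under every map $f_s\times f_{s'}$, and this action of $\RR^2$ is ergodic for $m\times m$. So $m\times m$ is conservative. Now $m\times m$ and $m\times m+\sigma$ are conservative Gibbs measures, and Theorem \ref{thm:Gibbs} gives $\sigma=a\,(m\times m)$ for some $a>0$. The bound on the marginals gives $a\,m(X)\le1$.

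If $m$ is infinite, it follows that $\sigma=0$. If $m$ is finite, then $(\sigma_t)$ is tight, so $\sigma$ has mass $m(X)$ and $a=1/m(X)$. Since $C_c(X)$ is dense in $L^2(m)$, the stated limit follows in both cases.

For $\zeta\le r(A)$, Lemma \ref{lem:meas} gives $cm(A_t)\le Z_t(A,\zeta)\le Cm((A^1)_t)$. This proves the claim about $Z_t$ when $\ph$ is recurrent. When $\ph$ is transient, $Z_t\to0$ by Lemma \ref{lem:compare}.
\end{proof}

\subsection{The Bernoulli property}

Let $\mu=\mu_\ph$ be weakly mixing. We no longer assume that specification is exact. The unit of time plays no role, so we consider $F=f_1$.

Fix a finite Borel partition $\xi$. Let $\lambda$ be the law of the $\xi$-process, let $\lambda_n$ be the law of its words of length $n$, and let $\lambda_n^k$ be the law of $k$ independent such words written in a row. Words carry the normalized Hamming distance, and $\bar d$ denotes the associated transport distance between laws.

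\begin{lemma}\label{lem:dom}
For each $\eta>0$ there is $M\ge1$ such that, for all $n,k\in\NN$, there are jointly defined random words $a,b$ of length $kn$ with the following properties: $a$ has law $\lambda_{kn}$, the law of $b$ is at most $M^k\lambda_n^k$, and $\Pr(a_i\ne b_i)\le\eta$ for every $i$.
\end{lemma}

\begin{proof}
Choose compact subsets of the atoms of $\xi$ whose union $A$ has measure greater than $1-\eta/5$. Take $\zeta\le r(A)$ with $2\zeta$ less than the distance between any two of them. Let $E\subset A_n$ be a maximal $(n,\zeta)$-separated set. Assign each point of $\bigcup_{e\in E}\bB_n(e,\zeta)$ to a nearest point of $E$. This gives disjoint Borel sets $w_e$ that cover $A_n$ and satisfy $B_n(e,\zeta/2)\subset w_e\subset\bB_n(e,\zeta)$.

Let $x$ have law $\mu$. Given $x$, choose $y_0,\dots,y_{k-1}$ independently. The point $y_j$ has law $\mu(\,\cdot\mid w_e)$ if $F^{jn}x\in w_e$, and law $\mu$ if $F^{jn}x$ lies in no $w_e$. Let $a$ be the name of $x$ of length $kn$, and let $b$ be the concatenation of the names of the $y_j$ of length $n$.

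The law of each $y_j$ is at most $2\mu$. The words agree at position $jn+i$ unless $F^{jn}x\notin A_n$, $F^{jn+i}x\notin A$ or $F^iy_j\notin A$. These events have total probability at most $\eta$.

For $J\subset\{0,\dots,k-1\}$, Lemma \ref{lem:meas}(b) and the lower Gibbs bound give
\[
\mu\Big(\bigcap_{j\in J}F^{-jn}w_{e_j}\Big)\le C^k\prod_{j\in J}\mu(w_{e_j}).
\]
Sum over the set $J$ of indices for which $F^{jn}x$ lies in some $w_e$, and over the choices of $e_j$. This shows that the law of $(y_0,\dots,y_{k-1})$ is at most $(2C)^k\mu^{\otimes k}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mix}(2)]
\emph{Step 1: the $K$-property.}
Suppose that $h_\mu(F,\xi)=0$. Fix $\eta$ and $n$, and let $k\to\infty$ in Lemma \ref{lem:dom}. The law $\lambda_{kn}$ has entropy $o(k)$, so $a$ lies in a set of $e^{o(k)}$ words with probability at least $3/4$. Also $b$ is within $4\eta$ of $a$ with probability at least $3/4$. So there is a word $u$ such that $b$ is within $4\eta$ of $u$ with probability at least $e^{-o(k)}$.

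On that event, at least half of the $k$ blocks of $b$ are within $8\eta$ of the corresponding blocks of $u$. Let $q_n$ be the largest $\lambda_n$-measure of a closed ball of radius $8\eta$. Then $e^{-o(k)}\le M^k2^kq_n^{k/2}$, so $q_n\ge(2M)^{-2}$.

Hence, for every $n$, two independent names of length $n$ are within $16\eta$ of each other with probability at least $(2M)^{-4}$. Since $F\times F$ is ergodic, their distance tends almost surely to $1-\sum_{w\in\xi}\mu(w)^2$. As $\eta$ is arbitrary, $\xi$ is trivial. By the Rokhlin--Sinai theorem, the process defined by any finite partition has trivial past and future tails.

\emph{Step 2: two blocks are nearly independent.}
Now let $\xi$ be arbitrary. Apply Lemma \ref{lem:dom} with $k=2$, index the words by $[-n,n)$, and take a weak limit as $n\to\infty$. We obtain two-sided random sequences $a,b$ such that $a$ has law $\lambda$ and $\Pr(a_i\ne b_i)\le\eta$ for all $i$. The law of $b$ has a density $\varrho\le M^2$ with respect to $\lambda^-\times\lambda^+$, where $\lambda^-$ and $\lambda^+$ are the laws of the coordinates $i<0$ and $i\ge0$ under $\lambda$.

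Let $\mathcal G_\ell$ be generated by the coordinates $|i|\ge\ell$. By Step 1 and reverse martingale convergence, conditional expectations on $\mathcal G_\ell$ converge to constants in $L^2(\lambda^-\times\lambda^+)$. This holds first for products of a function of the past and a function of the future, and then for all functions by density. Applying it to $\varrho$, we find $\ell$ such that the law of $b$ is within $\eta$ of $\lambda^-\times\lambda^+$ in total variation on $\mathcal G_\ell$. Therefore $\bar d(\lambda_{2n},\lambda_n^2)\le2\eta+\ell/n$, and
\begin{equation}\label{eq:two}
\bar d(\lambda_{2n},\lambda_n^2)\longrightarrow0.
\end{equation}

\emph{Step 3: concentration.}
Let $\omega_n$ be the supremum of $\int|\psi|\,d\lambda_n$ over the $1$-Lipschitz functions $\psi$ with $\int\psi\,d\lambda_n=0$. Let $q$ be a power of $2$. Iterating \eqref{eq:two} gives $\bar d(\lambda_{qn},\lambda_n^q)\to0$.

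Changing one of the $q$ blocks changes a $1$-Lipschitz function by at most $1/q$, so its variance under $\lambda_n^q$ is at most $1/q$. Hence $\limsup_n\omega_{qn}\le2q^{-1/2}$. Appending fewer than $q$ symbols changes $\omega_{qn}$ by $O(1/n)$. Since $q$ is arbitrary, $\omega_n\to0$.

\emph{Step 4: many blocks are nearly independent.}
Let $\kappa$ be a law on words of length $n$, and let $H(\kappa\,|\,\lambda_n)$ be its relative entropy. For $\psi$ as in Step 3 we have $|\psi|\le1$. So for every $\theta>0$,
\[
\theta\int\psi\,d\kappa\le H(\kappa\,|\,\lambda_n)+\log\int e^{\theta\psi}d\lambda_n\le H(\kappa\,|\,\lambda_n)+\theta e^\theta\omega_n.
\]
By Kantorovich duality,
\begin{equation}\label{eq:transport}
\bar d(\kappa,\lambda_n)\le\theta^{-1}H(\kappa\,|\,\lambda_n)+e^\theta\omega_n.
\end{equation}
The law of the word $b$ in Lemma \ref{lem:dom} has relative entropy at most $k\log M$ with respect to $\lambda_n^k$. Couple $b$ to independent blocks one block at a time, applying \eqref{eq:transport} to the conditional law of each block given the earlier ones. The chain rule for relative entropy gives
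\[
\bar d(\lambda_{kn},\lambda_n^k)\le\eta+\theta^{-1}\log M+e^\theta\omega_n\quad\text{for all }k.
\]
Letting $n\to\infty$, then $\theta\to\infty$, and then $\eta\to0$, we obtain
\[
\lim_{n\to\infty}\ \sup_k\ \bar d(\lambda_{kn},\lambda_n^k)=0.
\]
An ergodic process with this property is called almost block independent. By a theorem of Shields \cite[\S IV.1]{Sh}, it is a factor of an independent process. By Ornstein's theorems \cite{Or}, factors of Bernoulli shifts are Bernoulli, and so is a system generated by an increasing sequence of Bernoulli factors. Since $\xi$ is arbitrary, $(F,\mu)$ is Bernoulli, possibly of infinite entropy.
\end{proof}

\begin{thebibliography}{CTW}

\bibitem[Aa]{Aa} J. Aaronson, \emph{An introduction to infinite ergodic theory}, Amer. Math. Soc., 1997.

\bibitem[Ba]{Bab} M. Babillot, \emph{On the mixing property for hyperbolic systems}, Israel J. Math. 129 (2002).

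\bibitem[Bo1]{Bo72} R. Bowen, \emph{Entropy-expansive maps}, Trans. Amer. Math. Soc. 164 (1972).

\bibitem[Bo2]{Bo74} R. Bowen, \emph{Some systems with unique equilibrium states}, Math. Systems Theory 8 (1974).

\bibitem[BS]{BS} J. Buzzi and O. Sarig, \emph{Uniqueness of equilibrium measures for countable Markov shifts and multidimensional piecewise expanding maps}, Ergodic Theory Dynam. Systems 23 (2003).

\bibitem[CaT]{CaT} B. Call and D. J. Thompson, \emph{Equilibrium states for self-products of flows and the mixing properties of rank 1 geodesic flows}, arXiv:1906.09315.

\bibitem[CT]{CT} V. Climenhaga and D. J. Thompson, \emph{Unique equilibrium states for flows and homeomorphisms with non-uniform structure}, Adv. Math. 303 (2016).

\bibitem[CTW]{CTW} V. Climenhaga, D. J. Thompson and T. Wang, \emph{Thermodynamic formalism for non-compact systems with expansivity and specification}, arXiv:2606.20405.

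\bibitem[DT]{DT} C. Dilsavor and D. J. Thompson, \emph{Gibbs measures for geodesic flow on $\mathrm{CAT}(-1)$ spaces}, 2025.

\bibitem[FSV]{FSV} A. Florio, B. Schapira and A. Vaugon, \emph{Measure of maximal entropy for H-flows on non-compact manifolds}, arXiv:2512.04657.

\bibitem[Fr]{Fr} E. Franco, \emph{Flows with unique equilibrium states}, Amer. J. Math. 99 (1977).

\bibitem[Ka]{Ka} A. Katok, \emph{Lyapunov exponents, entropy and periodic orbits for diffeomorphisms}, Publ. Math. IH\'ES 51 (1980).

\bibitem[KS]{KS} S. Kochen and C. Stone, \emph{A note on the Borel--Cantelli lemma}, Illinois J. Math. 8 (1964).

\bibitem[Le]{Le} F. Ledrappier, \emph{Mesures d'\'equilibre d'entropie compl\`etement positive}, Ast\'erisque 50 (1977).

\bibitem[LL]{LL} F. Liu and X. Liu, \emph{Measures of maximal entropy for geodesic flows on noncompact manifolds of nonpositive curvature}, arXiv:2610.37439.

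\bibitem[Ma]{Ma} K. Marton, \emph{A simple proof of the blowing-up lemma}, IEEE Trans. Inform. Theory 32 (1986).

\bibitem[Or]{Or} D. S. Ornstein, \emph{Ergodic theory, randomness, and dynamical systems}, Yale Univ. Press, 1974.

\bibitem[OP]{OP} J.-P. Otal and M. Peign\'e, \emph{Principe variationnel et groupes kleiniens}, Duke Math. J. 125 (2004).

\bibitem[Pa]{Pa} S. J. Patterson, \emph{The limit set of a Fuchsian group}, Acta Math. 136 (1976).

\bibitem[PPS]{PPS} F. Paulin, M. Pollicott and B. Schapira, \emph{Equilibrium states in negative curvature}, Ast\'erisque 373 (2015).

\bibitem[Pe]{Pe} M. Peign\'e, \emph{On some exotic Schottky groups}, Discrete Contin. Dyn. Syst. 31 (2011).

\bibitem[PS]{PS} V. Pit and B. Schapira, \emph{Finiteness of Gibbs measures on noncompact manifolds with pinched negative curvature}, Ann. Inst. Fourier 68 (2018).

\bibitem[PuS]{PuS} C. Pugh and M. Shub, \emph{Ergodic elements of ergodic actions}, Compositio Math. 23 (1971).

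\bibitem[Ri]{Ri} F. Riquelme, \emph{Ruelle's inequality in negative curvature}, Discrete Contin. Dyn. Syst. 38 (2018).

\bibitem[Ro]{Ro} T. Roblin, \emph{Ergodicit\'e et \'equidistribution en courbure n\'egative}, M\'em. Soc. Math. Fr. 95 (2003).

\bibitem[Sa1]{Sa99} O. Sarig, \emph{Thermodynamic formalism for countable Markov shifts}, Ergodic Theory Dynam. Systems 19 (1999).

\bibitem[Sa2]{Sa01} O. Sarig, \emph{Thermodynamic formalism for null recurrent potentials}, Israel J. Math. 121 (2001).

\bibitem[Sh]{Sh} P. C. Shields, \emph{The ergodic theory of discrete sample paths}, Amer. Math. Soc., 1996.

\bibitem[Su]{Su} D. Sullivan, \emph{The density at infinity of a discrete group of hyperbolic motions}, Publ. Math. IH\'ES 50 (1979).

\bibitem[Wal]{Wa} P. Walters, \emph{An introduction to ergodic theory}, Springer, 1982.

\bibitem[Wan]{Wang} T. Wang, \emph{The K-property of equilibrium states for systems with non-uniform structure}, arXiv:2610.37392.

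\end{thebibliography}

\end{document}
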